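# An infinite cascade of Bykov T-points and the organization of chaos in the Rabinovich and Lorenz systems

Claude

*Autonomous unpublished manuscript*

**Abstract** Symbolic sweeps of the Rabinovich system suggest that its chaotic region is organized by a series of Bykov T-points, each surrounded by a hierarchy of further bifurcations. We prove, without computer assistance, that such a series exists and is infinite. For every damping $\nu_1>0$ and every large $n$, there is a T-point at which the separatrix of the origin changes sides exactly $n$ times. Its asymptotic position is determined by a special solution of the second Painlevé equation. Nearby there are homoclinic orbits and secondary T-points with any number of rounds, and an open set of parameters with positive topological entropy. The same results hold for the Lorenz system with any $b>0$.

## 1 Introduction

Three resonantly coupled waves in a plasma can oscillate chaotically under a constant pump. Their amplitudes obey the Rabinovich system [2]
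$$\dot x=hy-\nu_1x-yz,\qquad \dot y=hx-\nu_2y+xz,\qquad \dot z=-z+xy,\tag{1}$$
where $h$ is the pump and $\nu_1,\nu_2$ are damping rates.

Pusuluri, Pikovsky and Shilnikov [1] swept the $(\nu_2,h)$-plane by coding a separatrix of the origin. They found self-similar families of T-points, that is, parameters with a heteroclinic cycle between the origin and a saddle-focus. They also found a row of seven T-point-like structures. The later ones were classified as pseudo T-points, lying in a region of simple dynamics. For the Lorenz system, a series of T-points was computed by Alfsen and Frøyland [6]. Creaser, Krauskopf and Osinga [7] continued it to 25 members and fitted scaling relations.

The local theory [3–5] starts from a given T-point and assumes transversality. Existence results in these models are scarce. Shooting yields homoclinic orbits [8, 9]. Pinsky [10] proved that the first, trefoil, connection occurs in the Lorenz system, and Cholewa and Igra [11] studied the homoclinic bifurcations near it. The second T-point is a hypothesis in [12]. We know of no proof of a T-point in (1), or of any later member of the Lorenz series.

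Our aim is to prove that both series are infinite, to locate their members, and to obtain the surrounding hierarchy without any transversality hypothesis. For (1), the $n$-th member satisfies
$$h\sim\frac{\pi n}{\sqrt3-\pi/3},\qquad \nu_2=\log_2h+\mathrm{const}+o(1).$$

We use several known ideas. Averaging at large Rayleigh number is described in [13], and slow descent along the $z$-axis in [14]. The role of Painlevé II in slow passage through a pitchfork is due to Haberman and Marée [15]. Its connection formulas are due to Its and Kapaev [16].

Sections 2 and 3 describe the solutions and their coding. Section 4 derives the main theorems from three propositions, which are proved in Section 5.

## 2 Solutions of the Rescaled System

Both models have the form
$$\dot x=(1-z)y-\varepsilon\nu x,\qquad \dot y=(1+az)x-\varepsilon\kappa y,\qquad \dot z=xy-\varepsilon z.\tag{2}$$

- In (1), divide the variables by $h$ and multiply time by $h$. Then $a=1$, $\varepsilon=1/h$, $\nu=\nu_1$, $\kappa=\nu_2$.
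- In the Lorenz system $\dot x_1=\sigma(x_2-x_1)$, $\dot x_2=rx_1-x_2-x_1x_3$, $\dot x_3=x_1x_2-bx_3$, put $(x_1,x_2,x_3)=(\sqrt{\sigma r}\,y,rx,rz)$ and multiply time by $\sqrt{\sigma r}$. Then $a=0$, $\varepsilon=b/\sqrt{\sigma r}$, $\nu=1/b$, $\kappa=\sigma/b$.

Fix $a\in\{0,1\}$ and $\nu>0$. Throughout, $\varepsilon$ is small and $\kappa=\log_2(1/\varepsilon)+O(1)$. Put $\eta=\varepsilon\kappa$ and $\lambda=\varepsilon(\kappa+\nu)$, and note that $\eta^2=o(\varepsilon)$. The letters $c,C$ denote positive constants independent of $\varepsilon$.

The system is invariant under $(x,y,z)\mapsto(-x,-y,z)$. The origin $O$ is a saddle with eigenvalues $\pm1+o(1)$ and $-\varepsilon$. Its unstable separatrices $\Gamma_1,\Gamma_2$ leave into $y>0$ and $y<0$, respectively.

Let $z_0=1-O(\eta^2)$ solve $(1-z_0)(1+az_0)=\varepsilon^2\nu\kappa$. Put $p=\eta/(1+az_0)$ and
$$X=x-py,\qquad Y=y+apx,\qquad m=z_0-z.$$
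Then (2) becomes
$$\dot Y=wX,\qquad \dot X=mY-\lambda X,\qquad \dot m=g-\varepsilon m+aAX^2-BXY,\tag{3}$$
where
$$w=w_0-am,\quad w_0=1+a(2z_0-1),\quad g=\varepsilon z_0-AY^2,$$
$$A=\frac{p}{(1+ap^2)^2},\qquad B=\frac{1-ap^2}{(1+ap^2)^2}.$$
In particular, $Aw_0=\eta+O(\eta^3)$ and $B=1+O(\eta^2)$. The other two equilibria $C^\pm$ are at $X=m=0$, $Y=\pm Y_0$, where $AY_0^2=\varepsilon z_0$.

For $Y\ne0$, define
$$u=X/Y,\qquad H=\tfrac12(m^2+BX^2)-gu.$$
Using $\dot u=m-\lambda u-wu^2$, we obtain
$$\dot H=-\varepsilon m^2+\lambda gu+(Aw_0-\lambda B)X^2+\varepsilon z_0wu^2,\tag{4}$$
$$\dot H+\lambda H=(\tfrac\lambda2-\varepsilon)m^2+(Aw_0-\tfrac{\lambda B}2)X^2+\varepsilon z_0wu^2.\tag{5}$$
Thus $e^{\lambda t}H$ increases strictly along nonconstant orbits while $Y\neq0$ and $w>0$.

**Lemma 1.** *The points $C^\pm$ are saddle-foci with one-dimensional stable manifolds. Apart from $C^+$ itself, $H<0$ on $W^s_{loc}(C^+)$ and $H>0$ on $W^u_{loc}(C^+)$. The functions $(m,X)$ are coordinates on $W^u_{loc}(C^+)$.*

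*Proof.* The characteristic polynomial is
$$\Lambda^3+(\lambda+\varepsilon)\Lambda^2+(\lambda\varepsilon+BY_0^2)\Lambda+2\varepsilon z_0w_0 .$$
At $\Lambda=-\lambda-\varepsilon$ it equals $(1+a+o(1))\varepsilon>0$, so it has a root $\Lambda_s<-\lambda-\varepsilon$. The other two roots have positive sum. They are non-real because the polynomial has no positive root.

Since $H$ vanishes quadratically at $C^+$, the function $e^{\lambda t}H$ tends to zero forward on $W^s_{loc}$ and backward on $W^u_{loc}$. Its monotonicity gives the signs. Finally, the $Y$-direction is a cyclic vector of the linearization, so it lies in no invariant plane. ∎

## 3 Symbolic Representation

We record a symbol whenever $\Gamma_1$ crosses the plane $X=0$ above the equilibria, that is, with $m<0$. The symbol is 1 if $Y>0$ and 0 if $Y<0$. These events are the maxima of $|Y|$, so this is the coding of [1] with $y$ replaced by the slightly tilted coordinate $Y$. If the orbit ends at $C^+$ or $C^-$, its code is continued by $\bar1$ or $\bar0$.

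A parameter is a *T-point* if $\Gamma_1$ tends to one of the saddle-foci and $W^u(C^\pm)\cap W^s(O)\ne\emptyset$. It is *principal of order $n$* if $Y$ has exactly $n$ zeros on $\Gamma_1$, with one symbol before each zero and none after the last. The codes of the principal T-points are
$$\{1\bar0\},\quad\{10\bar1\},\quad\{101\bar0\},\quad\{1010\bar1\},\ \dots$$

## 4 Organization of the Parameter Plane

### 4.1 The cascade of T-points

Write $x=R\sin\theta$ and $z=1-R\cos\theta$. Without damping, $R$ is constant and (2) is the pendulum
$$\dot\theta=y,\qquad \dot y=R\sin\theta\,\bigl(1+a-aR\cos\theta\bigr).\tag{6}$$
At $R=1$, label its oscillations about $\theta=\pi$ by the action $I=\frac1{2\pi}\oint y\,d\theta\in(0,I_0)$. Let $\langle\cdot\rangle_I$ denote the time average over such an oscillation. Define
$$\gamma=\int_0^{I_0}\bigl\langle1+\cos\theta+(1-\nu)\sin^2\theta\bigr\rangle_I\frac{dI}{I},\qquad C_*=\frac{\pi I_0e^{-\gamma/2}}{2\ln2},$$
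$$\ell=\int_1^2\sqrt{(z-1)(1+az)}\,\frac{dz}z .$$
The average is $O(I)$, so $\gamma$ is finite. For $a=1$ we have $I_0=2+4/\pi$ and $\ell=\sqrt3-\pi/3$. For $a=0$ we have $I_0=8/\pi$ and $\ell=2-\pi/2$.

**Theorem 1.** *For every $n\ge n_0(a,\nu)$, system (2) has a nonempty compact set $Z_n$ of principal T-points of order $n$. Uniformly on $Z_n$, as $n\to\infty$,*
$$\frac1\varepsilon=\frac{\pi n}{\ell}\Bigl(1+O\Bigl(\frac1{\ln n}\Bigr)\Bigr),\qquad \varepsilon\,2^{\kappa+\nu}\to C_* .$$
*For the Rabinovich system with any $\nu_1>0$, this gives*
$$h\sim\frac{\pi n}{\sqrt3-\pi/3},\qquad \nu_1+\nu_2=\log_2(C_*h)+o(1).$$
*For the Lorenz system with any $b>0$, it gives*
$$\sigma+1=b\log_2\frac{2\pi C_*n}{4-\pi}+o(1),\qquad r\sim\frac{4\pi^2b\,n^2}{(4-\pi)^2\log_2n}.$$

From now on the parameters are $(\varepsilon,k)$, where
$$\varepsilon2^{\kappa+\nu}=2^kC_*,\qquad |k|\le1 .$$
Terms $o(1)$ tend to zero with $\varepsilon$, uniformly in $k$.

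We match the two separatrices near $(0,0,1)$. Put $\Omega=((1+a)\varepsilon)^{1/3}$ and
$$y=2\Omega v,\qquad x=\frac{2\Omega^2v_1}{1+a},\qquad 1-z=\frac{\Omega^2(T-2v^2)}{1+a}.\tag{7}$$
In the time $\Omega t$, system (2) converges on compact sets to $v'=v_1$, $v_1'=(T-2v^2)v$, $T'=1$. This is the Painlevé equation
$$v''=Tv-2v^3.\tag{8}$$
The matching section is
$$\Sigma_M=\Bigl\{R=\frac{M\Omega^2}{1+a},\ z>1\Bigr\}=\{4v_1^2+(T-2v^2)^2=M^2,\ T<2v^2\}.$$
On it, we measure amplitude by $D_M=M^{1/2}v^2+M^{-1/2}v_1^2$.

**Proposition 1.** *Fix a large $M$. For small $\varepsilon$, $\Gamma_1$ reaches $\Sigma_M$. The first intersection is transversal, and there*
$$D_M=2^{-k}\,\frac{\ln2}{\pi}\,\bigl(1+O(M^{-3/2})+o(1)\bigr).$$
*Up to that moment, $w>0$, the function $Y$ has $\ell/(\pi\varepsilon)+O(1/\eta)$ zeros, and $m<0$ at every zero of $X$.*

**Proposition 2.** *Fix a large $M$. For small $\varepsilon$, one branch $\Gamma^s$ of $W^s(C^+)$ meets $\Sigma_M$ at a point that depends continuously on the parameters. There $D_M=(\ln2)/\pi+e_M+o(1)$, where $e_M\to0$ as $M\to\infty$. After that point, $w>0$, the function $Y$ has boundedly many zeros, and $m<0$ at every zero of $X$. No zero of $X$ follows the last zero of $Y$.*

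*Proof of Theorem 1, except for the return connection.* Fix $M$ so large that the relative errors in both formulas for $D_M$ are below $1/10$ for small $\varepsilon$.

Consider the clockwise polar angle of $(Y,X)$. Continue it along $\Gamma_1$ from its initial value in $(-\pi/2,0)$, and let $\psi$ be its value on $\Sigma_M$. Continue it backward along $\Gamma^s$ from the value $0$ at $C^+$, and let $\psi^s$ be its value on $\Sigma_M$. Both are continuous in the parameters. Since $w>0$, the angle increases through each zero of $Y$. Hence $\psi=\ell/\varepsilon+O(1/\eta)$ and $\psi^s=O(1)$.

Let $\varepsilon_n=\ell/(\pi n)$. On the rectangle $\Pi=\{|k|\le1,\ \varepsilon_n/2\le\varepsilon\le2\varepsilon_n\}$, define
$$\mathcal M=\bigl(D_M(\Gamma_1)-D_M(\Gamma^s),\ \psi-\psi^s-\pi n\bigr).$$
For large $n$, the first component has opposite signs on the sides $k=\pm1$. The second has opposite signs on the other two sides. Therefore
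$$\deg(\mathcal M,\Pi,0)=\pm1.\tag{9}$$

Put $Z_n=\mathcal M^{-1}(0)$. On $Z_n$ the two points of $\Sigma_M$ coincide, after applying the symmetry if $n$ is odd. Thus $\Gamma_1$ ends at a saddle-focus and $Y$ has exactly $n$ zeros on it. All critical points of $|Y|$ are strict maxima, and none follows the last zero. This gives the required code.

The equality $\psi=\pi n+O(1)$ gives the first asymptotic formula. For the second, compare the coinciding orbits on $\Sigma_{M'}$ with $M'>M$. The proof of Proposition 1 shows that $\Gamma_1$ crosses it only once before reaching $\Sigma_M$. Hence $2^{-k}=1+O(M'^{-3/2}+|e_{M'}|)+o(1)$. Since $M'$ is arbitrary, $k\to0$. ∎

### 4.2 Closing the heteroclinic cycle

**Proposition 3.** *For small $\varepsilon$ there is a compact forward-invariant set $\mathcal T\subset\{z\ge0\}$, with $C^\pm$ in its interior, such that:*

1. *an orbit from the interior of $\mathcal T$ that tends to $O$ does so tangentially to the positive $z$-axis;*
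2. *every nonempty compact invariant subset of $\mathcal T\cap\{Y>0\}$ contains $C^+$.*

The next lemma completes the proof of Theorem 1.

**Lemma 2.** *For small $\varepsilon$ and all $|k|\le1$, every nonconstant orbit in $W^u(C^+)$ either crosses $Y=0$ or tends to $O$ within $Y>0$. At least one orbit does the latter.*

*Proof.* These orbits lie in $\mathcal T$, where $w>0$. So they meet $Y=0$ transversally, and $H>0$ until they do.

Suppose that an orbit stays in $Y>0$, and consider its $\omega$-limit set. If this set contained $C^+$, then either it or the orbit would contain another point of $W^s_{loc}(C^+)$. That is impossible, since $H<0$ at such points. By Proposition 3, the limit set therefore meets $Y=0$. It can do so only on the $z$-axis, so it contains $O$. If it contained anything else, it would contain $\Gamma_1$ or $\Gamma_2$, and both enter $Y<0$. Thus the orbit tends to $O$.

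Let $S\subset W^u_{loc}(C^+)$ be a small circle around $C^+$, transversal to the flow. By Lemma 1, $m+iX$ winds once around zero along $S$. It cannot vanish while $H>0$. If every orbit from $S$ reached $Y=0$, the flow would deform this loop in $\mathbb C\setminus\{0\}$ into the half-plane $X<0$, a contradiction. ∎

### 4.3 Secondary T-points and the emergence of chaos

Near $Z_n$, an orbit can make repeated *rounds*. In a round it follows the principal connection or its mirror image, spirals away from a saddle-focus, and returns near $O$. Its *itinerary* lists the numbers of turns made around the stable separatrix of the saddle-focus in successive rounds. The reference for counting turns is fixed in the proof.

**Theorem 2.** *Fix $n\ge n_0$. There is an integer $N_*$ such that the following hold for every integer $N^*>N_*$ and every neighborhood $V$ of $Z_n$.*

*(a) Let $N_1$ be large enough, depending on $n$, $N^*$ and $V$. Take any $j\ge1$ and any integers $N_2,\dots,N_j\in[N_*,N^*]$. Then $V$ contains a parameter at which $\Gamma_1$ is homoclinic with itinerary $(N_1,\dots,N_j)$. It also contains a T-point at which $\Gamma_1$ has this itinerary and then runs into a saddle-focus. Every infinite itinerary of this form is also realized by $\Gamma_1$ in $V$.*

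*(b) For all parameters near $Z_n$, a return map of the flow, taken modulo the symmetry, is semiconjugate on a compact set to the full shift on $N^*-N_*+1$ symbols. The flow has positive topological entropy.*

Hierarchies of this kind are known near generic T-points [3–5]. Here the degree (9) and a winding count replace genericity.

*Proof.* Write $\mu=(\varepsilon,k)$. If $n$ is odd, apply the symmetry during each passage along the principal connection, so that all orbits arrive at $C^+$. We shrink $V$ whenever needed.

**Step 1: a section near $O$.** In a small box around $O$, choose coordinates $(f,\xi)\in\mathbb R\times\mathbb C$, depending smoothly on $\mu\in\Pi$, such that:

- $W^s_{loc}=\{f=0\}$ and $W^u_{loc}=\{\xi=0\}$, with $f>0$ on $\Gamma_1$;
- the positive real $\xi$-direction is the positive $z$-direction, and the imaginary direction is strongly stable.

The equation for $\xi$ is linear in $\xi$, with a variable matrix close to the stable linearization. Hence $|\xi|$ decays and the cone $\mathcal K=\{|\arg\xi|\le\pi/4\}\cup\{0\}$ is forward invariant in the box. Let $\Sigma$ be the exit face crossed by $\Gamma_1$.

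For $\mu\in V$, let $Q(\mu)$ be the point near $\xi=0$ where the stable separatrix of the saddle-focus meets $\Sigma$. It vanishes exactly on $Z_n$. To first order, $\mathcal M$ is obtained from $-Q$ by the derivative of the transition from $\Sigma$ to $\Sigma_M$ along $\Gamma_1$. This derivative is defined and invertible on all of $\Pi$. So (9) gives
$$\deg(Q,V,0)=\pm1 .$$

**Step 2: a lifted angle.** Near $C^+$, choose a complex coordinate $\chi$ that vanishes on $W^s_{loc}$ and equals $m+iX$ on $W^u_{loc}$. Along orbits, $\arg\chi$ increases at a rate bounded below.

Along the connection, the derivative of the transition from $\Sigma$ to a section near $C^+$ has two factors, one along $\Gamma_1$ and one along $\Gamma^s$. Both extend to the simply connected set $\Pi$. Thus a branch of $\arg(\xi-Q)$ determines a branch of $\arg\chi$, continuously in $\mu$.

The orbit of a point $\xi\neq Q$ near $Q$ leaves the vicinity of $C^+$ through a thin transversal cylinder containing $S$. There $\chi$ is close to $m+iX$, and $H>0$. From there we continue the angle as $\arg(m+iX)$. If the orbit reaches $Y=0$, the final angle lies in $(2\pi N-\pi,2\pi N)$ for an integer $N$, which is locally constant.

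**Step 3: a continuous count.** Let $\Theta\subset Z_n\times S$ be the compact set of data whose orbits stay in $Y>0$. By Lemma 2 and Proposition 3, these orbits enter the box with $f=0$ and $\xi\in\operatorname{int}\mathcal K$. Nearby points of $\Theta$ have $f=0$ at the same time, since otherwise they would follow $\Gamma_{1,2}$ out of $Y>0$. By compactness, one time $t_0$ works for all of $\Theta$.

Take a small neighborhood of $\Theta$ in the product of $V$ and the cylinder, and regard $f$ at time $t_0$ as a function on it. Let $2\pi N'$ be the multiple of $2\pi$ nearest to the lifted angle at that time. In the box $m>0$, so the quadrant $\{X<0,\ Y\le0\}$ is forward invariant and $|Y|$ grows in it. This leaves three cases.

- If $f<0$, the orbit crosses $Y=0$ in the box, and $N=N'$.
- If $f=0$, it tends to $O$ within $Y>0$.
- If $f>0$, it follows the first turn of $\Gamma_1$ before crossing, and $N=N'+1$.

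Near $Z_n\times S$, the function $|f|$ is bounded below on the boundary of the chosen neighborhood. For a small $c>0$, we can therefore define a continuous function
$$\mathcal N(\mu,\xi)=\begin{cases}N'+\frac12+\dfrac f{2c}&\text{where } f \text{ is defined and } |f|\le c,\\[4pt] N&\text{otherwise.}\end{cases}$$
It is defined for $0<|\xi-Q|\le r_0$, with $r_0$ small, once a branch of $\arg(\xi-Q)$ is given. If that branch stays bounded, then $\mathcal N\to\infty$ as $\xi\to Q$, because the time spent near $C^+$ diverges.

For an integer $N$, put $J_N=[N+\frac12,N+\frac34]$. We assign $N$ turns to a round when $\mathcal N\in J_N$. In that case $0\le f\le c/2$, and there is a continuous return map $\xi\mapsto\mathcal F(\mu,\xi)\in\mathcal K\subset\Sigma$.

At the lower end of $J_N$ the orbit tends to $O$, and $\mathcal F$ extends by $0$. At the upper end $|\mathcal F|\ge d_0$, where $d_0>0$ does not depend on $N$.

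**Step 4: truncation.** Fix $r_2<\min(d_0,r_0/2)$. For $\xi\in\mathcal K$ with $|\xi|>2|Q|$, use the branch $|\arg(\xi-Q)|<\pi/2$. Choose $N_*$ larger than all values of $\mathcal N$ on $\mathcal K\cap\{|\xi|=r_2\}$.

Given $N^*$, choose $r_1<r_2$ and shrink $V$ so that $|Q|<r_1/2$ and $\mathcal N>N^*+1$ on $\mathcal K\cap\{|\xi|=r_1\}$. Define $\widehat{\mathcal N}$ on $\mathcal K$ by truncating $\mathcal N$ to $[N_*,N^*+1]$ for $r_1\le|\xi|\le r_2$. Extend it by $N^*+1$ for $|\xi|\le r_1$ and by $N_*$ for $|\xi|\ge r_2$. It is continuous, and
$$\widehat{\mathcal N}\circ\mathcal F=\begin{cases}N^*+1&\text{where }\mathcal N=N+\frac12,\\ N_*&\text{where }\mathcal N=N+\frac34.\end{cases}\tag{10}$$

**Step 5: proof of (a).** On $\{\operatorname{Re}Q\ge0,\ Q\ne0\}$, put $\xi_1=0$ and $\mathcal N_1=\mathcal N(\mu,0)$, using $\arg(-Q)\in[\pi/2,3\pi/2]$. Let
$$V_1=\{\operatorname{Re}Q>0,\ \mathcal N_1\in\operatorname{int}J_{N_1}\}.$$
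Both $\mathcal N_1$ and $-\ln|Q|$ diverge as $Q\to0$, and both are bounded on $\partial V$. Use the linear homotopy between them. For large $N_1$, it shows that $(\arg Q,\mathcal N_1)$ maps $V_1$ onto $(-\frac\pi2,\frac\pi2)\times\operatorname{int}J_{N_1}$ with degree $\pm\deg Q=\pm1$.

Inductively, on $\overline{V_i}$ put $\xi_{i+1}=\mathcal F(\mu,\xi_i)$ and $\mathcal N_{i+1}=\widehat{\mathcal N}(\mu,\xi_{i+1})$. Let
$$V_{i+1}=V_i\cap\{\mathcal N_{i+1}\in\operatorname{int}J_{N_{i+1}}\}.$$
By (10) and a linear homotopy of the second component, $(\arg Q,\mathcal N_{i+1})$ again has degree $\pm1$ onto its rectangle.

In particular, some point of $\overline{V_j}$ has $\mathcal N_j=N_j+\frac12$. This is the homoclinic parameter. For an infinite itinerary, intersect the nested compact sets $\overline{V_i}$. In both cases, (10) excludes an earlier fall into $O$.

For the T-point we must solve $\xi_{j+1}=Q$ in $V_j$. At each point of $\partial V_j$, one of the following holds:
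$$Q\notin\mathcal K,\qquad \xi_{j+1}=0\ne Q,\qquad |\xi_{j+1}|\ge d_0>|Q| .$$
So we can rotate $\xi_{j+1}$ inside $\mathcal K$ to $|\xi_{j+1}|$ without creating a boundary zero of $\xi_{j+1}-Q$. A linear homotopy then leads to $(|\xi_{j+1}|-|Q|,-\arg Q)$. Its first component has opposite signs at the two ends of $J_{N_j}$, so its degree is $\pm1$. Hence a solution exists, and Lemma 2 closes the cycle.

**Step 6: proof of (b).** We use the stretching argument of [18]. Fix $\mu\in V$. The sets $\mathcal A_N=\{\xi\in\mathcal K:\widehat{\mathcal N}\in J_N\}$, for $N_*\le N\le N^*$, are compact and disjoint. Every path in $\mathcal K$ from $|\xi|\le r_1$ to $|\xi|\ge r_2$ has a subpath in each $\mathcal A_N$ whose image under $\mathcal F$ is again such a path.

Nested subpaths realize every sequence of symbols. The points that stay in $\bigcup\mathcal A_N$ therefore form a compact set that maps onto the full shift. On this set $|\mathcal F|\ge r_1$, so return times are bounded and the flow has positive entropy. ∎

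## 5 Methods

### 5.1 The layer around the pendulum separatrix

Put $U(z)=z+az^2/2$ and $K=U(z)-y^2/2$. Direct differentiation gives
$$\dot K=\eta y^2-\varepsilon z(1+az),\qquad \dot R=\varepsilon\rho,\qquad \rho=z\cos\theta-\nu R\sin^2\theta.\tag{11}$$
Let $s=R(1-\cos\theta)=z-1+R$, so that $x^2=s(2R-s)$. The energy below the pendulum separatrix is
$$E=K-U(1-R)=s\Bigl(1+\frac a2(z+1-R)\Bigr)-\frac{y^2}2 .$$
For $R\le3/2$, the factor multiplying $s$ lies in $[\frac12,2]$. If also $R\ge\delta_0>0$, then (11) gives
$$\dot R=\varepsilon z+O(\varepsilon s),\qquad \dot E=\eta y^2+O(\varepsilon s).\tag{12}$$

**Lemma 3.** *For each $\delta_0>0$ there are $c_1,c_2>0$ such that, for small $\varepsilon$, the function $\tilde E=E+c_1\eta xy$ satisfies*
$$\dot{\tilde E}\ge c_2\eta(y^2+s)\qquad\text{on }\{\delta_0\le R\le\tfrac32,\ |E|\le\delta_0/4\}.$$

*Proof.* If $s\le R$, then $x^2\ge\delta_0s$. If $s>R$, then $y^2\ge s-2E\ge s/2$. In both cases,
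$$\frac{d}{dt}(xy)=(1+az)x^2+(1-z)y^2-\lambda xy\ \ge\ cs-Cy^2.\tag{13}$$
Combine this with (12), take $c_1$ small, and use $\varepsilon=o(\eta)$. ∎

### 5.2 The outgoing separatrix: proof of Proposition 1

Fix a small $\delta>0$. We write $o_\delta(1)$ for terms that tend to zero with $\delta$.

**Stage 1: from $O$ to $E=\delta$.** Apply Lemma 3 with $\delta_0=1/2$. While $|R-1|\le\frac12$ and $|E|\le\delta$, equation (12) has the form
$$\dot E=(\eta+O(\varepsilon))y^2+O(\varepsilon)E.$$
Integration from $t=-\infty$ gives $E>0$.

The function $\tilde E$ increases from zero and satisfies $\dot{\tilde E}\ge c\eta\tilde E$, so the orbit leaves this region. Since $z=1-R+s$, we also have
$$\frac d{dt}|1-R|\le C\varepsilon s\le\frac C\kappa\dot{\tilde E}.$$
Thus it leaves through $E=\delta$, with $\kappa|1-R|\le C\delta+o(1)$ and $\int y^2dt=O(1/\eta)$.

If $X=0$ and $m\ge0$, then $x=py$ and $s\le x^2/R$, which forces $E\le0$. So $m<0$ at all zeros of $X$ while $E>0$ and $R$ is near 1. In the present stage, $s\ge\frac12$ at such a zero, and hence $y^2\ge c$. Each interval between zeros of $Y$ therefore contributes a fixed amount to $\int y^2dt$. There are $O(1/\eta)$ such intervals.

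**Stage 2: from $E=\delta$ to $I=\delta$.** Put $\zeta=\kappa(1-R)$. Then
$$\dot\theta=y+O(\eta/\kappa),\qquad \dot y=R\sin\theta\,(1+az)-\eta y,\qquad \dot\zeta=-\eta\rho,\qquad R=1-\zeta/\kappa.$$
This is a perturbation of size $\eta$ of (6), smooth in the additional parameter $1/\kappa$. We are in a compact family of nondegenerate periodic orbits. By the one-frequency averaging theorem [17], $(I,\zeta)$ follows the averaged system to within $O(\eta)$ for times $O(1/\eta)$.

At $1/\kappa=0$ and in the time $\eta t$, the averaged system is
$$I'=-I,\qquad \zeta'=-\langle\rho\rangle_I=2-\bigl\langle1+\cos\theta+(1-\nu)\sin^2\theta\bigr\rangle_I .$$
The orbit thus reaches $I=\delta$ in time $O(1/\eta)$, with $E>0$ throughout and $O(1/\eta)$ further zeros of $Y$. At that moment,
$$\zeta=2\ln(I_0/\delta)-\gamma+o_\delta(1)+o(1).\tag{14}$$

**Stage 3: descent along the $z$-axis.** Put
$$P=1+R,\qquad W=1+aP,\qquad \bar s=P-z,$$
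$$F=U(P)-K=\bar s\Bigl(W-\frac{a\bar s}2\Bigr)+\frac{y^2}2,\qquad q=\frac FR,\qquad \beta=\varepsilon\Bigl(\kappa+\frac1R\Bigr).$$
We show that
$$\Psi=\ln\bigl(F\sqrt{R/W}\bigr)-(\kappa+\nu)\ln P$$
is almost constant. Initially $F\sqrt{R/W}=\delta(1+O(\delta)+o(1))$ and $P=2-\zeta/\kappa$. By (14) and the definition of $C_*$, the initial value is
$$e^{\Psi}=2\varepsilon\,2^{-k}\,\frac{\ln2}\pi\,\bigl(1+o_\delta(1)+o(1)\bigr).\tag{15}$$

Follow the orbit as long as $q$ is below a small fixed constant, $\Psi$ has changed by less than 1, and $R\ge M\Omega^2/(1+a)$. Then $\bar s\le qR$, so $z>1$ and $m<0$. Equation (11) gives
$$\dot R=-\varepsilon P(1+O(q)),\qquad \dot F=\varepsilon\bar s\Bigl[\frac{(1+a)z}R-\nu W\Bigl(2-\frac{\bar s}R\Bigr)\Bigr]-\eta y^2 .$$
Since $W\bar s=(F-y^2/2)(1+O(q))$, it follows that
$$\dot\Psi=\alpha\Bigl(1-\frac{y^2}F\Bigr)+O(\beta q),\qquad \alpha=\varepsilon\Bigl(\kappa-\nu+\frac{(1+a)P}{2RW}\Bigr).$$

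To remove the oscillating term, put $G=xy/(2RF)=O(R^{-1/2})$. The identity in (13) yields
$$\dot G=1-y^2/F+O(q+\beta R^{-1/2}).$$
As $\alpha=O(\beta)$ and $\dot\alpha=O(\beta^2)$, we obtain
$$\frac d{dt}(\Psi-\alpha G)=O(\beta q+\beta^2R^{-1/2}).$$
Using $dt\asymp-dR/\varepsilon$ and $R\ge cM\varepsilon^{2/3}$, we find
$$|\alpha G|+\int\beta^2R^{-1/2}dt=O(M^{-3/2})+o(1).$$

By (15), $q\asymp\varepsilon P^\kappa R^{-3/2}$, and initially $\varepsilon P^\kappa\asymp\delta$. Both $q$ and $\int\beta q\,dt$ therefore have the following bounds.

| Range | Bound |
|---|---|
| $R\ge1/2$ | $O(\delta)$ |
| $1/\kappa\le R\le1/2$ | $O(\kappa^{5/2}\varepsilon(3/2)^\kappa)=o(1)$ |
| $R\le1/\kappa$ | $O(M^{-3/2})$ |

So the conditions on $q$ and $\Psi$ persist, and $R$ decreases until the orbit crosses $\Sigma_M$ transversally. The total change of $\Psi$ is $O(\delta+M^{-3/2})+o(1)$.

On $\Sigma_M$ we have $P^{\kappa+\nu}=1+o(1)$, and (7) gives
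$$F\sqrt{R/W}=2\varepsilon D_M\bigl(1+O(M^{-3/2})+o(1)\bigr).$$
The intersection point does not depend on $\delta$. Letting $\delta\to0$ in (15) proves the formula for $D_M$.

Finally, the vector $(y\sqrt R,x\sqrt W)$ rotates at the rate $\sqrt{RW}(1+O(q))+O(\beta)$. We have $\int q\,dt\le\eta^{-1}\int\beta q\,dt=O(1/\eta)$ and $\int\beta\,dt=O(\kappa)$. Since $R$ starts at $1-O(1/\kappa)$, the total angle is
$$\frac1\varepsilon\int_0^1\frac{\sqrt{RW}}P\,dR+O(1/\eta)=\frac\ell\varepsilon+O(1/\eta).$$
It differs from the rotation of $(Y,X)$ by a bounded amount. This gives the number of zeros. ∎

### 5.3 The incoming separatrix: proof of Proposition 2

We use the following part of the Its–Kapaev theorem [16]. Real solutions of (8) are global and correspond bijectively to complex numbers $\varsigma$, with $v\mapsto-v$ corresponding to $\varsigma\mapsto-\varsigma$. They have these asymptotics.

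- As $T\to-\infty$, the solution oscillates, and
$$|T|^{1/2}v^2+|T|^{-1/2}v'^2\to\pi^{-1}\ln(1+|\varsigma|^2).$$
- If $\operatorname{Im}\varsigma=0$, then $v\to0$ as $T\to+\infty$.
- If $\operatorname{Im}\varsigma\ne0$ and $\varsigma\neq\pm i$, then as $T\to+\infty$,
$$\pm v=\sqrt{T/2}+d_+(2T)^{-1/4}\cos\Bigl(\tfrac{2\sqrt2}3T^{3/2}-\tfrac32d_+^2\ln T+\mathrm{const}\Bigr)+o(T^{-1/4}),$$
where
$$d_+^2=\frac1\pi\ln\frac{1+|\varsigma|^2}{2|\operatorname{Im}\varsigma|}>0 .$$

In the last case $v$ is not eventually monotone. Hence at most one solution $v_*$ is eventually positive and nondecreasing. It must have $\varsigma=\pm i$, so its limit at $-\infty$ in the first formula is $(\ln2)/\pi$.

The stable eigenvector at $C^+$ has a nonzero $Y$-component. Let $\Gamma^s$ be the branch that arrives with $Y<Y_0$, so that $g>0$, and follow it backward. By Lemma 1 and (5), $H<0$ as long as $Y,w>0$. This inequality reads
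$$m^2+B\Bigl(X-\frac g{BY}\Bigr)^2<\frac{g^2}{BY^2}.$$
It keeps $g$ and $X$ positive and gives $|m|+X\le C\varepsilon/Y$. While $Y\ge2\Omega$, this bound is $O(\Omega^2)$, so $w$ stays positive.

In backward time $Y$ decreases, and it must reach $2\Omega$. Otherwise the $\alpha$-limit set would have constant $Y\in(0,Y_0)$. Equation (3) would then give $X=m=g=0$, which is impossible.

At $Y=2\Omega$, the variables (7) are bounded and $v\to1$. At all later times $X>0$. Every limit point as $\varepsilon\to0$ therefore generates a solution of (8) that starts at $v=1$ and is nondecreasing from then on. This solution must be $v_*$, and the starting point on it is unique. Thus $v_*$ exists, and the rescaled $\Gamma^s$ converges to it on compact intervals.

Along (8), the derivative of $4v'^2+(T-2v^2)^2$ is $2(T-2v^2)$. So for large $M$, the solution $v_*$ crosses $\Sigma_M$ once in $T<0$, transversally. This proves continuity and the formula for $D_M$.

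The zeros of $v_*$ after this crossing are simple and finite in number. The function $v'^2-Tv^2+v^4$ has derivative $-v^2$ and is positive at the last zero. At each earlier zero of $v_*'$, therefore, $T<v_*^2$ and so $T-2v_*^2<0$. For small $\varepsilon$ this gives $m<0$ at the corresponding zeros of $X$. After the last zero of $Y$ we have $H<0$, and hence $X>0$. ∎

### 5.4 Orbits confined to one side: proof of Proposition 3

Take $\mathcal T=\{z\ge0,\ K\ge0,\ R\le R_*\}$, with $R_*$ a large constant. We have $R\dot R=\varepsilon(z-z^2-\nu x^2)<0$ at $R=R_*$. For $z\ge0$, equation (11) gives
$$\dot K\ge-2\varepsilon K+(\eta-\varepsilon)y^2 .$$
So $\mathcal T$ is forward invariant, and $K>0$ at $C^\pm$. A positive $K$ decays no faster than $e^{-2\varepsilon t}$, which excludes the strong stable manifold of $O$. This proves the first claim.

Let $\mathcal G\subset\mathcal T\cap\{Y>0\}$ be compact, nonempty and invariant. We first show that $\mathcal G$ shrinks to $(0,0,1)$ as $\varepsilon\to0$.

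*Upper bounds on $R$ and $E$.* In polar coordinates for $(x,y)$, the flow extends smoothly to the $z$-axis. Any limit of points of such sets $\mathcal G$ has an undamped orbit on which $z\ge0$ and the direction of $(x,y)$ stays in the half-plane $y\ge0$.

Suppose that $R>1$ or $E>0$ on this orbit. Then $\theta$ stays away from $0\bmod2\pi$. It is monotone, so by (6) the orbit tends to $\theta=\pi$, $y=0$. There $z>1$ and the direction of $(x,y)$ rotates, a contradiction. Hence $R\le1+o(1)$ and $E\le o(1)$ on $\mathcal G$.

*Lower bound on $E$.* The function $E$ is Lipschitz along orbits. By (11), $\dot E\ge\eta y^2-C\varepsilon\ge-2\eta E-C\varepsilon$ almost everywhere. Considering its minimum on $\mathcal G$ gives $E\ge-C/\kappa$.

*Smallness of $R$.* Fix $\delta_0>0$. Where $R\ge\delta_0$, equation (12) gives $\dot R\ge-C\varepsilon s$. By Lemma 3, the function $R+C'\tilde E/\kappa$ has positive derivative there if $C'$ is large. Its maximum on $\mathcal G$ is therefore attained where $R<\delta_0$. Since $\delta_0$ is arbitrary, $R=o(1)$ on $\mathcal G$. Together with $E=o(1)$, this gives $X,Y,m=o(1)$.

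Now average over an invariant probability measure on $\mathcal G$. Since $gwu$ is the time derivative of $\varepsilon z_0\ln Y-AY^2/2$, we have
$$\langle gu\rangle=\frac a{w_0}\langle gum\rangle=O(\eta)\langle|um|\rangle .$$
Average (4), divide by $\varepsilon$, and use $\eta^2=o(\varepsilon)$. This gives
$$z_0\langle wu^2\rangle=\langle m^2\rangle+(\nu+o(1))\langle Y^2u^2\rangle+o(1)\langle|um|\rangle,$$
and so $\langle u^2\rangle\le2\langle m^2\rangle$. On the other hand,
$$\frac d{dt}(um)=m^2-(\lambda+\varepsilon)um+gu-u^2(wm-aAXY+BY^2).$$
Averaging this identity gives $\langle m^2\rangle=o(1)\langle u^2+m^2\rangle$.

Hence $u=m=0$ on the support of the measure. By invariance and (3), $g=0$ there too. The support is thus $\{C^+\}$. ∎

## 6 Conclusions

- The Rabinovich system for every $\nu_1>0$, and the Lorenz system for every $b>0$, have principal T-points of every sufficiently large order.
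- Their positions obey an explicit asymptotic law. Its constant is fixed by a pendulum average and by the unique eventually increasing positive solution of (8).
- Each set $Z_n$ is approached by homoclinic bifurcations and by secondary T-points with any number of rounds, and it lies inside an open region of positive entropy. True T-points and chaos therefore occur at arbitrarily large pump.
- The chaotic sets are not shown to attract, so the results are compatible with the stable figure-8 orbit seen in the long-term sweeps of [1].
- The threshold $n_0$ is not computed, so the individual low-order points of [1, 7] are not certified. We also do not prove that $Z_n$ is a single point or that the cycles are transversal.
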